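\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\underline{\dim}\,}

\title{Zastava spaces and Grassmannians of preprojective modules: a conjecture of Baumann, Kamnitzer and Knutson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumann, Kamnitzer and Knutson conjectured that, for a module $M$ over the preprojective algebra of a Dynkin quiver, the cohomology groups of the Grassmannians of submodules of $M[t]/t^n$ are the sections of the twists of one coherent sheaf on the central fiber of Zastava. In the work of Mirkovi\'c and Dong, this fiber is a flat limit of a product of $\dim M$ projective lines. We show that the conjecture is false in types $A_r$ ($r\geq 6$), $D_r$ ($r\geq 5$), $E_6$, $E_7$ and $E_8$. The Grassmannians can have $(n+1)^d$ irreducible components with $d>(\dim M)^{2-\varepsilon}$. We also prove the conjecture at the level of Euler characteristics and virtual sheaves for all gradable modules, in every type except $E_8$.
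\end{abstract}

\section{Introduction}

\subsection{Loop Grassmannian and preprojective algebra}
We work over $\C$. Let $Q$ be a quiver of type ADE with vertex set $I$. Let $G$ be the corresponding simply connected group and $N$ its maximal unipotent subgroup. The algebra $\C[N]$ has two geometric models.

The first uses the loop Grassmannian $\mathcal{G}$ of the dual group $G^\vee$. Let $T\subset G^\vee$ be a maximal torus, $L_\mu\in\mathcal{G}$ its fixed points, and $S^\mu_\pm$ the two semi-infinite orbits through $L_\mu$. For $\nu=\sum\nu_i\alpha_i\in\mathbb{N}[I]$ put $|\nu|=\sum\nu_i$ and
$$F^\nu=\overline{S^0_+\cap S^{-\nu}_-}.$$
The irreducible components of the varieties $F^\nu$ give the Mirkovi\'c--Vilonen basis of $\C[N]$ \cite{MV,BKK}.

The second uses the preprojective algebra $\Pi$, generated by the arrows $a$ of $Q$ and their reverses $a^*$. Every finite dimensional $\Pi$-module $M$ defines a function $\xi_M\in\C[N]$, and generic modules give the dual semicanonical basis \cite{Lus,GLS}.

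\subsection{Zastava spaces \cite{MYZ,Dong}}
The variety $F^\nu$ underlies the central fiber of the compactified Zastava, a projective family over the space of $I$-colored divisors of degree $\nu$ on $\mathbb{A}^1$. Mirkovi\'c constructs this family for any quiver. Over the divisors without multiple points it is a product of $|\nu|$ projective lines in a Segre embedding, and the whole family is the closure of this regular part.

Dong \cite{Dong} identifies Mirkovi\'c's space with the compactified Coulomb branch $\mathbf{M}^\nu_Q$ of \cite{BFN2}. His method is to compare the two spaces over the regular part and to conclude by flatness. In particular the central fiber is a flat limit of $(\mathbb{P}^1)^{|\nu|}$, and its Hilbert polynomial is $(n+1)^{|\nu|}$.

\subsection{Sheaves attached to modules \cite{BKK}}
Let $\cO(1)$ be the ample generator on the neutral component of $\mathcal{G}$, linearized so that $T$ acts trivially on its fiber at $L_0$. Denote by $z^\gamma=\prod z_i^{\gamma_i}$ the character of its fiber at $L_{-\gamma}$. The representation ring of $T$ is $\mathbf{R}=\Z[z_i^{\pm1}]$.

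Put $R_n=\C[t]/t^n$. For a module $M$, let $\GG(M,n)$ be the projective variety of $\Pi[t]$-submodules of $M\otimes R_n$. Let $\GG_\mu(M,n)$ be the part where the dimension vector is $\mu$. We let $T$ act on $H^*(\GG_\mu(M,n))$ through $z^\mu$.

\begin{conj}[{\cite[Conjecture 1.10]{BKK}}]\label{conj}
For every $\Pi$-module $M$ of dimension vector $\nu$ there is a coherent sheaf $\cF_M$, supported on $F^\nu$, such that
$\Gamma(\mathcal{G},\cF_M(n))\cong H^*(\GG(M,n))$ as representations of $T$.
\end{conj}

For semisimple $M$ the right hand side has dimension $(n+1)^{|\nu|}$, which matches the Hilbert polynomial in 1.2. Thus the conjecture extends that picture to all modules. According to \cite[1.7]{BKK}, an earlier form of it motivated the work of Mirkovi\'c and his coauthors on local spaces.

\subsection{Comparison of the two sides}
Our main result, Theorem \ref{main}, is that Conjecture \ref{conj} is false whenever the diagram of $Q$ is not one of $A_1,\dots,A_5,D_4$. It fails even if we forget the action of $T$ and consider only large $n$.

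Our second result, Theorem \ref{euler}, recovers a large part of the prediction. For a gradable module, outside type $E_8$, the Euler characteristics of the varieties $\GG_\mu(M,n)$ form the Hilbert function of a virtual sheaf on $F^\nu$. Rigid modules and modules over the path algebra are gradable, and so are our counterexamples.

The proof of Theorem \ref{euler} uses the description of Zastava as a flat limit. The two sides have the following parallel structures.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Zastava & $\GG(M,n)$\\
\hline
regular part & product of $|\nu|$ lines & jets of a quiver Grassmannian\\
\hline
count in degree $n$ & $(n+1)^{|\nu|}$ sections & $(n+1)^d$ components from $d$ nodes\\
\hline
generators & Richardson varieties $Z_\beta$ & modules $M_\beta$\\
\hline
multiplication & flat limit of a product & product in $\Z[N]$\\
\hline
\end{tabular}
\end{center}
Let us explain the second row. The $R_n$-points of a node $xy=0$ form $n+1$ irreducible components, just as $\cO(n)$ has $n+1$ independent sections on a line. So it suffices to find a quiver Grassmannian of $M$ with a chart that retracts onto a product of $d>|\nu|$ nodes. We obtain the nodes from three-term arithmetic progressions in a box in $\Z^c$ whose step lies on a fixed sphere. There are almost quadratically many of these, while $\dim M$ is linear in the number of points of the box.

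For the last two rows, we replace the lines in the construction of Zastava by minuscule Richardson varieties, one for each positive root, and again take flat limits.

\subsection{Background and further directions}
Baumann, Kamnitzer and Knutson prove the numerical form of their prediction for the modules attached to Schubert varieties in cominuscule flag varieties, and give examples for $SL_5$ and $SL_6$ with $n\le2$ \cite[1.6]{BKK}. Hilburn, Kamnitzer and Weekes \cite{HKW} treat modules over the path algebra by letting a Coulomb branch act on homology. We know of no earlier counterexample, and of no earlier form of Theorem \ref{euler} covering all rigid modules.

Several ingredients come from elsewhere. The use of spheres is Behrend's \cite{Beh}, in the form familiar from the Ruzsa--Szemer\'edi problem \cite{RS}. Encoding equations by incidences of subspaces is classical; for quiver Grassmannians see Reineke \cite{Rei}. Working up to retraction follows Jelisiejew \cite{Jel}. Jets of monomial schemes are studied in \cite{GS}. Flat limits of products of cycles in $\mathcal{G}$ are the fusion of \cite{MV,And,BKK}.

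We do not decide Conjecture \ref{conj} in types $A_2,\dots,A_5,D_4$, or for generic modules alone. We also do not decide whether Theorem \ref{euler} holds in type $E_8$ or for modules that are not gradable.

\section{The central fiber of Zastava}

\subsection{Growth of sections}
\begin{lemma}\label{fiber}
a) We have $F^\nu=\overline{S^0_+}\cap\overline{S^{-\nu}_-}$ as sets, and this variety has pure dimension $|\nu|$.

b) A closed $T$-stable subvariety of $\mathcal{G}$ lies in $F^\nu$ if all its fixed points are of the form $L_{-\gamma}$ with $0\le\gamma\le\nu$.

c) If $\cF$ is a coherent sheaf supported on $F^\nu$, then $\dim\Gamma(\cF(n))=O(n^{|\nu|})$.
\end{lemma}
\begin{proof}
a) The intersection of the two closures is the central fiber of Zastava \cite[1.2]{Dong}. It is a flat limit of $(\mathbb{P}^1)^{|\nu|}$ by \cite[Theorem 3 and Corollary 3]{Dong}, so it has pure dimension $|\nu|$. It is the union of the pieces $S^{-\gamma}_+\cap S^{-\gamma'}_-$ with $0\le\gamma\le\gamma'\le\nu$, and such a piece has dimension $|\gamma'-\gamma|$ \cite{MV}. Hence the piece $S^0_+\cap S^{-\nu}_-$ is dense.

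b) The closure of the $T$-orbit of a point of $S^\lambda_+\cap S^{\lambda'}_-$ contains $L_\lambda$ and $L_{\lambda'}$. Now use a).

c) The degree of a Hilbert polynomial is the dimension of the support.
\end{proof}

The bound in c) has a version for an arbitrary quiver, possibly with loops. Write $\mathbf{M}^\nu_Q=\mathrm{Proj}\bigoplus_n\mathcal{A}_n$, where $\bigoplus_n\mathcal{A}_n$ is the Rees algebra of \cite[3.3]{Dong}. It is commutative and $\mathcal{A}_0=H^*_{GL_\nu}(pt)$. The $\mathcal{A}_0$-module $\mathcal{A}_n$ is free \cite[Lemma 5.3]{BFN1}. Its rank is $(n+1)^{|\nu|}$, since over the regular part it has a basis indexed by the cocharacters with entries in $[0,n]$ \cite[3.6]{Dong}.

\begin{lemma}\label{rees}
Let $\bigoplus_nH_n$ be a finitely generated graded module over $\bigoplus_n\mathcal{A}_n$ with all $H_n$ finite dimensional. Then $\dim H_n=O(n^{|\nu|})$.
\end{lemma}
\begin{proof}
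Choose homogeneous generators, of degrees $n_1,\dots,n_s$. They are killed by an ideal $J\subset\mathcal{A}_0$ of finite codimension. Hence $H_n$ is a quotient of $\bigoplus_j\mathcal{A}_{n-n_j}/J\mathcal{A}_{n-n_j}$.
\end{proof}

\subsection{Hilbert functions}
For a class $\cF$ in the equivariant Grothendieck group $K^T(F^\nu)$, let $\chi(\cF(n))\in\mathbf{R}$ be the equivariant Euler characteristic.

\begin{defi}
We denote by $\cK_\nu$ the set of $\mathbf{R}$-valued sequences that agree for $n\gg0$ with $\chi(\cF(n))$ for some $\cF\in K^T(F^\nu)$.
\end{defi}

This is an $\mathbf{R}$-module, stable under the shifts $n\mapsto n\pm1$. We have $\cK_\mu\subset\cK_\nu$ for $\mu\le\nu$. The point $L_{-\gamma}$ shows that the sequence $z^{n\gamma}$ lies in $\cK_\gamma$.

\subsection{Flat limits of products}
\begin{lemma}\label{flat}
We have $\cK_\mu\cdot\cK_{\mu'}\subset\cK_{\mu+\mu'}$.
\end{lemma}
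\begin{proof}
Consider the Beilinson--Drinfeld Grassmannian of modifications at the points $0$ and $s$ of $\mathbb{A}^1$. Its fiber at $s=0$ is $\mathcal{G}$. Over $s\neq0$ it is the constant family $\mathcal{G}\times\mathcal{G}$. It carries a $T$-equivariant line bundle which restricts to $\cO(1)$ and to $\cO(1)\boxtimes\cO(1)$ respectively \cite{Zhu}.

Let $\mathcal{Z}$ be the closure of $F^\mu\times F^{\mu'}\times(\mathbb{A}^1\setminus0)$. It is projective over $\mathbb{A}^1$. It lies in the closures of the two global semi-infinite orbits. So its fiber at $0$ lies, as a set, in $\overline{S^0_+}\cap\overline{S_-^{-\mu-\mu'}}=F^{\mu+\mu'}$; see \cite[1.2.2]{Dong}.

Let $\cF$ and $\cF'$ be equivariant coherent sheaves on $F^\mu$ and $F^{\mu'}$. Extend $\cF\boxtimes\cF'$ to an equivariant coherent sheaf on $\mathcal{Z}$ and divide by the $s$-torsion. The result is flat over $\mathbb{A}^1$. Its fiber at $0$ therefore has Hilbert function $\chi(\cF(n))\chi(\cF'(n))$. By d\'evissage, this fiber defines a class in $K^T(F^{\mu+\mu'})$.
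\end{proof}

\section{Grassmannians of preprojective modules}

\subsection{The regular part of $\GG(M,n)$}\label{regular}
In this subsection $M$ may be a representation of any quiver.

Let $p:V\to V_\circ$ be a surjection of vector spaces and $B$ a commutative $\C$-algebra. We call a $B$-submodule of $V\otimes B$ a \emph{graph} if $p$ maps it bijectively onto $V_\circ\otimes B$. We will often use the following observation about submodules $P,P'$:
\begin{equation}\label{sandwich}
\text{if $P\subset P'$, $p$ is surjective on $P$ and $p$ is injective on $P'$, then $P=P'$.}
\end{equation}

Fix a surjection $p:M\to M_\circ$ of $I$-graded vector spaces and put $\beta=\dv M_\circ$. Let $\cU$ be the affine scheme whose $B$-points are the $I$-graded graphs in $M\otimes B$ that are stable under all arrows. We call $\cU$ a \emph{chart} of $M$. It is open in the quiver Grassmannian of $M$. Denote by
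$$\cN_d=\{x_1y_1=\dots=x_dy_d=0\}\subset\mathbb{A}^{2d}$$
the product of $d$ nodes.

\begin{lemma}\label{jets}
Suppose there is a morphism $\cU\to\cN_d$ that has a section. Then for every $n\geq1$ the variety $\GG_{n\beta}(M,n)$ has at least $(n+1)^d$ irreducible components. Its even Betti numbers add up to at least $(n+1)^d$.
\end{lemma}
\begin{proof}
Let $\Omega\subset\GG_{n\beta}(M,n)$ be the open set of submodules that $p$ maps bijectively onto $M_\circ\otimes R_n$. Such a submodule is the image of a unique linear section of $p\otimes1$. The entries of this section are regular functions on $\Omega$, and the section is $R_n$-linear because the submodule is stable under $t$. So $\Omega$ is the variety $\cU(R_n)$.

We obtain a morphism of varieties $\Omega\to\cN_d(R_n)$. It has a section, so it is surjective. Therefore $\Omega$ has at least as many irreducible components as $\cN_d(R_n)=\cN_1(R_n)^d$. Now
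$$\cN_1(R_n)=\{(x,y)\in R_n^2:xy=0\}=\bigcup_{j=0}^n\,t^jR_n\times t^{n-j}R_n$$
is a union of $n+1$ distinct linear spaces of dimension $n$. This proves the first claim.

The fundamental classes of the irreducible components of a projective variety are linearly independent in homology. To see this, restrict them to the Borel--Moore homology of the open set of points lying on only one component. This proves the second claim.
\end{proof}

\subsection{Euler characteristics}
Let $M$ be a $\Pi$-module. A \emph{filtration of length $n$} is a chain of submodules
$$M=K^0\supset K^1\supset\dots\supset K^n\supset K^{n+1}=0,$$
where equalities are allowed. Its \emph{weight} is $\sum_{j\geq1}\dv K^j$. We call it \emph{strict} if $a^*K^j\subset K^{j+1}$ for all $j$ and all arrows $a$ of $Q$. Put
$$h_M(n)=\sum_\mu\chi(\GG_\mu(M,n))\,z^\mu.$$
The fixed points of loop rotation on $\GG_\mu(M,n)$ are the filtrations of length $n$ and weight $\mu$. So $h_M(n)$ is the generating function of the Euler characteristics of the varieties of filtrations. Let $\tilde h_M(n)$ be the same generating function for strict filtrations.

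\begin{lemma}\label{infinity}
The series $\sum_{n\geq0}h_M(n)u^n$ is a rational function of $u$ vanishing at $u=\infty$. The same holds for $\sum_{n\geq0}\chi(\cF(n))u^n$ when $\cF\in K^T(F^\nu)$.
\end{lemma}
\begin{proof}
We may assume $\nu=\dv M\neq0$. Sort the filtrations by the set of proper nonzero submodules occurring in them. The first series becomes a finite $\Z$-linear combination of the functions
$$\frac{1}{(1-u)(1-z^\nu u)}\prod_{j=1}^k\frac{z^{\gamma_j}u}{1-z^{\gamma_j}u},\qquad 0<\gamma_1<\dots<\gamma_k<\nu.$$
For the second series, the localization theorem gives $\chi(\cF(n))=\sum_\gamma a_\gamma z^{n\gamma}$ for all $n$, with finitely many $a_\gamma$ in the fraction field of $\mathbf{R}$.
\end{proof}

We recall from \cite{Lus,GLS} that there is a function $\xi_M\in\C[N]$, homogeneous of degree $\dv M$, with
\begin{equation}\label{xi}
\xi_M\big(\exp(y_1e_{i_1})\cdots\exp(y_ke_{i_k})\big)=\sum_{\mathbf{m}\in\mathbb{N}^k}\chi\big(\mathrm{Fl}_{\mathbf{i},\mathbf{m}}(M)\big)\,y_1^{m_1}\cdots y_k^{m_k}.
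\end{equation}
Here $\mathrm{Fl}_{\mathbf{i},\mathbf{m}}(M)$ is the variety of chains of submodules $0=K_0\subset\dots\subset K_k=M$ with $K_j/K_{j-1}$ of dimension vector $m_j\alpha_{i_j}$. Let $\Z[N]$ be the graded dual of the Kostant form of $U(\mathfrak{n})$. That form is generated by the divided powers of the $e_i$, so (\ref{xi}) shows that $\xi_M\in\Z[N]$.

Number the vertices $1,\dots,r$ so that each arrow of $Q$ goes from a larger to a smaller vertex. Define
$$g_j=\exp(z_1^je_1)\cdots\exp(z_r^je_r),\qquad u_n=g_ng_{n-1}\cdots g_0\in N(\mathbf{R}).$$

\begin{lemma}\label{evaluate}
We have $\tilde h_M(n)=\xi_M(u_n)$.
\end{lemma}
\begin{proof}
A $\Pi$-module has a chain of type $\mathbf{i}=(1,\dots,r)$ exactly when all $a^*$ act by zero, and the chain is then unique. So the chains counted by (\ref{xi}) for $u_n$ are the strict filtrations of length $n$. Such a filtration is counted with the monomial $\prod_jz^{j\,\dv K^j/K^{j+1}}$, whose exponent is its weight.
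\end{proof}

\subsection{Gradable modules}
\begin{defi}
A $\Pi$-module is \emph{gradable} if it has a $\Z$-grading, compatible with the $I$-grading, in which every $a$ has degree $0$ and every $a^*$ has degree $1$.
\end{defi}

\begin{rmk}\label{orient}
The diagram of $Q$ is a tree. So a change of orientation only changes signs of arrows and shifts the grading at each vertex.

Modules over the path algebra are gradable, and so are rigid modules. Indeed, the orbit of a rigid module $M$ is open in the variety of modules, so it is stable under rescaling the $a^*$. The stabilizer of $M$ in $GL_\nu\times\C^\times$ therefore surjects onto $\C^\times$, with the connected kernel $\mathrm{Aut}(M)$. A cocharacter lifting the identity of $\C^\times$ gives a grading.
\end{rmk}

The next lemma extends to modules the familiar passage from weak to strict plane partitions by adding the row index.

\begin{lemma}\label{shift}
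Let $M$ be gradable of dimension vector $\nu$. There are an integer $m\geq0$, a vector $\delta$, and finitely many triples $(\rho_l,\gamma_l,f_l)$ such that for all $n\geq m$
$$z^\delta h_M(n)=z^{m\nu}\,\xi_M(u_{n-m})+\sum_l\rho_l\,z^{(n-m)\gamma_l}f_l(u_{n-m}).$$
Here $\rho_l\in\mathbf{R}$, $\gamma_l\in\mathbb{N}[I]$, and $f_l\in\Z[N]$ is homogeneous of a degree $\nu_l<\nu$ with $\gamma_l+\nu_l\le\nu$.
\end{lemma}
\begin{proof}
Choose a grading $M=\bigoplus_{e=0}^mM^{(e)}$ and put $\delta=\sum_ee\,\dv M^{(e)}$. The grading torus acts on the varieties of filtrations and of strict filtrations of any graded module. So for Euler characteristics we may restrict to graded filtrations.

Let $K^\bullet$ be a graded filtration of length $n$. Extend it by $K^j=M$ for $j<0$ and $K^j=0$ for $j>n$, and put
$$\tilde K^j=\bigoplus_eK^{j-e}\cap M^{(e)}.$$
The condition $a^*K^j\subset K^j$ for all $j$ is equivalent to $a^*\tilde K^j\subset\tilde K^{j+1}$ for all $j$. Hence $K^\bullet\mapsto\tilde K^\bullet$ is an isomorphism onto the variety of graded strict filtrations of length $n+m$ satisfying
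\begin{equation}\label{boundary}
M^{(e)}\subset\tilde K^e,\qquad M^{(e)}\cap\tilde K^{n+e+1}=0\qquad(0\le e\le m).
\end{equation}
It adds $\delta$ to the weight.

Let $n\geq m$. The conditions (\ref{boundary}) involve only the outer terms
$$\tilde K^1\supset\dots\supset\tilde K^m\supset\tilde K^{n+1}\supset\dots\supset\tilde K^{n+m}.$$
Let $\mathcal{B}$ be the variety of chains of graded submodules of this shape which satisfy (\ref{boundary}), and which satisfy $a^*\tilde K^j\subset\tilde K^{j+1}$ for $0\le j<m$ and for $n<j\le n+m$. It does not depend on $n$. For $b\in\mathcal{B}$, let $\kappa(b)$ be the sum of the dimension vectors of the outer terms, and put
$$\gamma(b)=\dv\tilde K^{n+1},\qquad M(b)=\tilde K^m/\tilde K^{n+1}.$$
The remaining terms $\tilde K^{m+1},\dots,\tilde K^n$ form an arbitrary graded strict filtration of length $n-m$ of $M(b)$. By Lemma \ref{evaluate},
$$z^\delta h_M(n)=\int_{\mathcal{B}}z^{\kappa(b)}z^{(n-m)\gamma(b)}\,\xi_{M(b)}(u_{n-m})\,d\chi(b).$$
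The map $b\mapsto\xi_{M(b)}$ is constructible, so this is a finite sum. Exactly one point $b$ has $M(b)=M$, namely $\tilde K^m=M$ and $\tilde K^{n+1}=0$. It gives the first term of the formula. At every other point $\dv M(b)<\nu$, and always $\gamma(b)+\dv M(b)\le\nu$.
\end{proof}

\subsection{Generators}
\begin{lemma}\label{generators}
Suppose $Q$ is not of type $E_8$. There are gradable modules $M_\beta$ of dimension vector $\beta$, one for each positive root $\beta$, such that

a) $h_{M_\beta}\in\cK_\beta$;

b) the functions $\xi_{M_\beta}$ generate the ring $\Z[N]$.
\end{lemma}
This follows from standard facts about minuscule representations. We give the details in the appendix.

\section{Comparison of $F^\nu$ and $\GG(M,n)$}

\begin{theorem}\label{main}
Suppose the diagram of $Q$ is not one of $A_1,\dots,A_5,D_4$, and let $0<\varepsilon<1$. There are a gradable $\Pi$-module $M$ of dimension vector $\nu$, a vector $\beta\le\nu$ and an integer $d>|\nu|^{2-\varepsilon}$ with the following properties.

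a) For every $n\geq1$, the variety $\GG_{n\beta}(M,n)$ has at least $(n+1)^d$ irreducible components.

b) For every coherent sheaf $\cF$ supported on $F^\nu$, we have $\dim\Gamma(\cF(n))<\dim H^*(\GG(M,n))$ for all $n\gg0$.

In particular Conjecture \ref{conj} is false.
\end{theorem}

\begin{theorem}\label{euler}
Suppose $Q$ is not of type $E_8$, and let $M$ be a gradable $\Pi$-module of dimension vector $\nu$. There are $T$-equivariant coherent sheaves $\cF^+$ and $\cF^-$ on $F^\nu$ such that for all $n\geq0$
$$\chi(\cF^+(n))-\chi(\cF^-(n))=\sum_\mu\chi(\GG_\mu(M,n))\,z^\mu.$$
\end{theorem}

\subsection{Theorem \ref{main} reduces to a lemma on nodes}
\begin{lemma}\label{nodes}
Let $Q$ be of type $D_5$ or $A_6$, and let $c\geq3$ and $\ell\geq1$ be integers. There are a gradable $\Pi$-module $M$, a chart $\cU$ of $M$, and a morphism $\cU\to\cN_d$ with a section, where
$$\dim M\le(126c+278)(3\ell)^c,\qquad d\geq\ell^{2c-2}/c.$$
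\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The diagram of $Q$ contains $D_5$ or $A_6$. We extend the module of Lemma \ref{nodes} by zero. Choose $c\geq3$ with $2/c<\varepsilon$. Then $c(2-\varepsilon)<2c-2$, so $d>|\nu|^{2-\varepsilon}$ for large $\ell$. Lemma \ref{jets} gives a) and the bound $\dim H^*(\GG(M,n))\geq(n+1)^d$. Since $d>|\nu|$, part b) follows from Lemma \ref{fiber} c).
\end{proof}

\begin{rmk}
For an explicit counterexample take $c=3$ and $\ell=60000$. Then $d\geq\ell^4/3>17712\,\ell^3\geq\dim M$. Since the lower bound comes from fundamental classes, it also applies to even cohomology, to Chow groups and to intersection cohomology.
\end{rmk}

\subsection{Proof of the lemma on nodes (Lemma \ref{nodes})}
\begin{proof}
We pass from matrix equations to subspaces, and from subspaces to $\Pi$-modules. Throughout, $B$ is an arbitrary commutative $\C$-algebra, so all identifications are isomorphisms of schemes.

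\medskip\noindent\emph{Step 1: matrix equations.}
Let $\Lambda=\{1,\dots,3\ell\}^c$, $E=\C^\Lambda$ and $k=\dim E=(3\ell)^c$. On $\{1,\dots,\ell\}^c$ the squared Euclidean norm takes at most $c\ell^2$ values. So there is $\rho>0$ such that at least $\ell^{c-2}/c$ vectors $v$ of this set have $\|v\|^2=\rho$. Let $d$ be the number of ordered triples $(w-v,w,w+v)$ of points of $\Lambda$ with $\|v\|^2=\rho$. Taking $w\in\{\ell+1,\dots,2\ell\}^c$, we see that $d\geq\ell^{2c-2}/c$.

Let $D_1,\dots,D_c$ be the diagonal operators on $E$ given by the coordinates of $\Lambda$, and put $\Delta=\sum_sD_s^2$. For a matrix $X$ define
$$\partial X=\Delta X-2\sum_sD_sXD_s+X\Delta,\qquad\text{so that}\qquad(\partial X)_{xy}=\|x-y\|^2X_{xy}\quad(x,y\in\Lambda).$$
Let $\mathcal{Y}$ be the scheme of triples $X,Y,Z\in\mathrm{End}(E)\otimes B$ with
\begin{equation}\label{matrix}
\partial X=\rho X,\qquad\partial Y=\rho Y,\qquad XY=\partial Z-4\rho Z.
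\end{equation}

The first two equations say that $X_{xy}=Y_{xy}=0$ unless $\|x-y\|^2=\rho$. Consider the entry $(x,y)$ of the third equation. If $\|x-y\|^2\neq4\rho$, it just determines $Z_{xy}$. If $\|x-y\|^2=4\rho$, it leaves $Z_{xy}$ free and reads
$$\sum_wX_{xw}Y_{wy}=0.$$
A nonzero term here needs $\|x-w\|=\|w-y\|=\frac12\|x-y\|$, so $w$ must be the midpoint of $x$ and $y$.

We are left with one equation $X_{w-v,w}Y_{w,w+v}=0$ for each of the $d$ triples. Two consecutive points of a triple determine it, so these equations involve $2d$ distinct variables. Hence $\mathcal{Y}$ is the product of $\cN_d$ and an affine space.

Next we change the form of the equations. For unknown matrices $X_1,\dots,X_q$, an \emph{affine form} is an expression $\lambda(X_\bullet)=C_0+\sum_sC_sX_s$ with constants $C_s\in\mathrm{End}(E)$ on the left. Add to $X,Y,Z$ new unknowns for their right multiples by $D_1,\dots,D_c,\Delta$, together with the $3(c+1)$ equations defining these. Then $\partial X$, $\partial Y$ and $\partial Z$ become affine forms. So $\mathcal{Y}$ is given by $q=3c+6$ unknowns and $q$ equations, each of the shape
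\begin{equation}\label{shape}
\lambda_1(X_\bullet)\,\lambda_2(X_\bullet)=\lambda_3(X_\bullet)
\end{equation}
with affine forms $\lambda_1,\lambda_2,\lambda_3$. For the first two equations of (\ref{matrix}) we take $\lambda_1=\lambda_2=0$.

\medskip\noindent\emph{Step 2: subspaces.}
For $\mathbf{x}=(x_0,\dots,x_q)\in E^{q+1}$ and an affine form $\lambda$, write $\lambda(\mathbf{x})=\sum_{s=0}^qC_sx_s$. Let $U=E^{q+1}\oplus E^{q+1}$, with elements $(\mathbf{x},\mathbf{x}')$. Define three maps from $U$ to $E^{q+1}$ by
$$\pi_1=\mathbf{x},\qquad\pi_2=\mathbf{x}',\qquad\pi_3=\mathbf{x}+\mathbf{x}'.$$
For each of the $q$ equations (\ref{shape}) define a map from $U$ to $E^2$ by
$$\pi_j=\big(x_0+\lambda_2(\mathbf{x}'),\ \lambda_1(\mathbf{x})+\lambda_3(\mathbf{x}')\big),\qquad4\le j\le q+3.$$
Let $W_j$ be the target of $\pi_j$. Put $W=\bigoplus_jW_j$ and $\pi=(\pi_j):U\to W$. Then
$$\dim U=(2q+2)k,\qquad\dim W=(5q+3)k.$$
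Let $\tau$ be an operator on $W$ acting on the $W_j$ by distinct scalars.

We take graphs with respect to the projection $(x_0,x_0')$ on $U$, and the projection to the first copy of $E$ on each $W_j$. Let $\mathcal{S}$ be the scheme of pairs of graphs $U'\subset U\otimes B$ and $W'\subset W\otimes B$ with
$$\pi U'\subset W',\qquad\tau W'\subset W'.$$
We claim that $\mathcal{S}\cong\mathcal{Y}$.

The projectors onto the $W_j$ are polynomials in $\tau$. So the second condition says that $W'=\bigoplus_jW_j'$ with each $W'_j$ a graph. Write
$$U'=\{(\Phi_{11}x+\Phi_{12}x',\ \Phi_{21}x+\Phi_{22}x'):x,x'\in E\otimes B\}.$$
Here $\Phi_{11}$ and $\Phi_{22}$ have $0$-th component the identity, while $\Phi_{12}$ and $\Phi_{21}$ have $0$-th component zero. We now read off the inclusions $\pi_jU'\subset W'_j$.

\begin{itemize}
\item For $j=1$ the inclusion says that $\Phi_{12}=0$ and that $W'_1$ is the image of $\Phi_{11}$. For $j=2$ it says that $\Phi_{21}=0$ and that $W_2'$ is the image of $\Phi_{22}$.
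\item For $j=3$ it then says that $\Phi_{11}=\Phi_{22}$ and that $W_3'$ is their image. Write this common map as $(1,X_1,\dots,X_q)$.
\item For $j\geq4$, let $W'_j$ be the graph of the matrix $\Psi$. The inclusion says that
$$\lambda_1(X_\bullet)x+\lambda_3(X_\bullet)x'=\Psi\big(x+\lambda_2(X_\bullet)x'\big)\quad\text{for all }x,x'.$$
This means that $\Psi=\lambda_1(X_\bullet)$ and that (\ref{shape}) holds.
\end{itemize}
The claim follows. In particular there is a morphism $\mathcal{S}\to\cN_d$ with a section.

\medskip\noindent\emph{Step 3: modules.}
By Remark \ref{orient} we may assume that every vertex of $Q$ is a source or a sink. The relations of $\Pi$ then say that, at each vertex, the paths of length two returning to that vertex add up to zero.

We build $M$ from three layers, called top, middle and bottom. Each is a sum of copies of $W$ and $U$. The arrows $a$ map the top to the middle, the arrows $a^*$ map the middle to the bottom, and all other maps are zero. Such a module is gradable: give degree $1$ to the bottom and degree $0$ to the rest.

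The chart $\cU$ is defined by the projections of Step 2 on every copy of $W$ and $U$. Let $K\in\cU(B)$. If a vertex $i$ carries a copy of $W$ in both the top and the bottom, write $K_i^{top}$ for the image of $K_i$ in the top, and $K_i^{bot}$ for its intersection with the bottom. The projection $p$ is surjective on $K_i^{top}$ and injective on $K_i^{bot}$.

\begin{itemize}
\item \emph{Type $D_5$.} Let $0$ be the trivalent vertex and $1,2,3$ its neighbors, and let $4$ be adjacent to $3$. The layers are:
\begin{center}
top: $W$ at $0$, $U$ at $4$;\qquad middle: $W$ at $1,2,3$;\qquad bottom: $W$ at $0$.
\end{center}
The maps $0\to1$, $0\to2$, $0\to3$ are the identity, and $4\to3$ is $\pi$. The maps $1\to0$, $2\to0$, $3\to0$ are $1$, $\tau$, $-1-\tau$. The relation at $0$ is $1+\tau+(-1-\tau)=0$, and the other relations are trivial.

For $K\in\cU(B)$ we have $K_0^{top}\subset K_j$ for $j=1,2,3$, and $K_1\subset K_0^{bot}$. By (\ref{sandwich}), these five modules are one and the same graph $W'$. The arrow $2\to0$ gives $\tau W'\subset W'$. The arrow $4\to3$ gives $\pi K_4\subset W'$. So $(K_4,K_1)\in\mathcal{S}(B)$.

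\item \emph{Type $A_6$.} Number the vertices $1,\dots,6$ along the diagram. The layers are:
\begin{center}
top: $W$ at $2,4$, $U$ at $6$;\quad middle: $W$ at $1,5$, $W\oplus W$ at $3$;\quad bottom: $W$ at $2,4$.
\end{center}
The maps $2\to1$ and $4\to5$ are the identity, and $6\to5$ is $\pi$. The maps $2\to3$ and $4\to3$ are the inclusions of the first and second summands. The maps $1\to2$ and $5\to4$ are $-1$. The map $3\to2$ is $(w,w')\mapsto w+w'$, and $3\to4$ is $(w,w')\mapsto\tau w+w'$. The relations at $2$ and $4$ are $-1+1=0$, and the others are trivial.

For $K\in\cU(B)$, (\ref{sandwich}) gives $K_2^{top}=K_1=K_2^{bot}$ and $K_4^{top}=K_5=K_4^{bot}$. The arrows into $3$ give $K_1\oplus K_5\subset K_3$. The arrow $3\to2$ then gives $K_5\subset K_1$, so $K_5=K_1$ by (\ref{sandwich}). Call this graph $W'$. The arrow $3\to4$ gives $\tau W'\subset W'$, and $6\to5$ gives $\pi K_6\subset W'$. So $(K_6,K_1)\in\mathcal{S}(B)$.
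\end{itemize}

In both cases we have a morphism $\cU\to\mathcal{S}$. It has a section: given $(U',W')$, take $U'$ in $U$ and $W'$ in every copy of $W$. Composing with $\mathcal{S}\to\cN_d$ gives the required morphism. Finally,
$$\dim M\le8\dim W+\dim U=(42q+26)k=(126c+278)(3\ell)^c.\qedhere$$
\end{proof}

For quivers that are not Dynkin, the same phenomenon occurs already for modules over the path algebra, the setting of \cite{HKW}.

\begin{cor}
Let $Q$ be the quiver with two vertices, one arrow between them, and one loop at the target of that arrow. There is a representation $M$ of $Q$, of some dimension vector $\nu$, such that $\bigoplus_nH_*(\GG(M,n))$ has no structure of finitely generated graded module over the Rees algebra of $\mathbf{M}^\nu_Q$.
\end{cor}
\begin{proof}
Take $M=(U,W,\pi,\tau)$ from Step 2, with $c=3$ and $\ell$ large. The scheme $\mathcal{S}$ is a chart of $M$, and $d>|\nu|$. Now apply Lemmas \ref{jets} and \ref{rees}.
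\end{proof}

\subsection{Proof of Theorem \ref{euler}}
\begin{proof}
We prove by induction on $\nu$ the following statement.
\begin{center}
$(*_\nu)$\quad For every $f\in\Z[N]$ of degree $\nu$, the sequence $f(u_n)$ lies in $\cK_\nu$.
\end{center}
The case $\nu=0$ is clear. Assume $(*_{\nu'})$ for all $\nu'<\nu$.

Let $M$ be any gradable module of dimension vector $\nu$. By Lemma \ref{flat}, each term indexed by $l$ in Lemma \ref{shift} lies in $\cK_{\gamma_l+\nu_l}\subset\cK_\nu$. Hence
\begin{equation}\label{equiv}
h_M(n)\in\cK_\nu\quad\Longleftrightarrow\quad\xi_M(u_n)\in\cK_\nu.
\end{equation}
If $\nu$ is a root, then (\ref{equiv}) and Lemma \ref{generators} a) show that $\xi_{M_\nu}(u_n)\in\cK_\nu$.

By Lemma \ref{generators} b), every $f$ of degree $\nu$ is an integer combination of products of elements of smaller degree and, if $\nu$ is a root, of $\xi_{M_\nu}$. Evaluation at $u_n$ is a ring homomorphism, so Lemma \ref{flat} takes care of the products. This proves $(*_\nu)$.

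Now $(*_\nu)$ and (\ref{equiv}) give $h_M\in\cK_\nu$ for every gradable $M$. Thus there is a class $\cF=[\cF^+]-[\cF^-]$ with $h_M(n)=\chi(\cF(n))$ for $n\gg0$. The series $\sum_{n\geq0}\big(h_M(n)-\chi(\cF(n))\big)u^n$ is then a polynomial in $u$. It vanishes at infinity by Lemma \ref{infinity}, so it is zero.
\end{proof}

\section{Appendix: Proof of Lemma \ref{generators}}
Since $Q$ is not of type $E_8$, there is a minuscule fundamental weight $\omega=\omega_i$. Let $\mathbb{I}$ be the injective hull of the simple module at $i$. It is a graded module. We use two known facts.

\begin{itemize}
\item For each weight $\gamma$ of the representation $L(\omega)$, the module $\mathbb{I}$ has exactly one submodule $\mathbb{I}_\gamma$ of dimension vector $\omega-\gamma$, and it has no other submodules. We have $\mathbb{I}_\gamma\subset\mathbb{I}_{\gamma'}$ if and only if $\gamma'\le\gamma$. See \cite{ST} and \cite[Section 12]{BKK}, and \cite{Pro} for the agreement of the dominance, weak and Bruhat orders on these weights.

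\item The orbit $G^\vee L_\omega\subset\mathcal{G}$ is a minuscule flag variety, and its fixed points are the $L_\gamma$. For $\gamma'\le\gamma$, let $Z$ be the Richardson variety whose fixed points form the interval $[\gamma',\gamma]$. For $n\geq0$, the $n$-th power of the ample generator has no higher cohomology on $Z$. Its sections have a basis of standard monomials in the Pl\"ucker coordinates, indexed by the weakly increasing chains of $n$ elements of the interval \cite{BL}.
\end{itemize}

Let $\beta$ be a positive root. The root vector $e_\beta$ acts nontrivially on $L(\omega)$, so there is a weight $\gamma$ such that $\gamma-\beta$ is also a weight. Put
$$M_\beta=\mathbb{I}_{\gamma-\beta}/\mathbb{I}_\gamma.$$
Both submodules are determined by their dimension vectors, so they are stable under the grading torus. Hence $M_\beta$ is gradable.

a) Let $Z_\beta$ be the translate by $t^{-\gamma}$ of the Richardson variety of the interval $[\gamma-\beta,\gamma]$. It lies in $F^\beta$ by Lemma \ref{fiber} b), and $\cO(1)$ restricts to its Pl\"ucker line bundle. The Pl\"ucker coordinate indexed by $\eta$ does not vanish at $L_{\eta-\gamma}$, so it has character $z^{\gamma-\eta}$. Therefore
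$$\chi(\cO_{Z_\beta}(n))=\sum_{\gamma-\beta\le\eta_1\le\dots\le\eta_n\le\gamma}z^{\sum_j(\gamma-\eta_j)}=h_{M_\beta}(n).$$
The last equality holds because these chains index the filtrations $K^j=\mathbb{I}_{\eta_j}/\mathbb{I}_\gamma$ of $M_\beta$.

b) Choose a weight basis $v_\eta$ of $L(\omega)$ in which all matrix entries of the $e_j$ are $0$ or $1$. Composition series of $M_\beta$ correspond to saturated chains from $\gamma$ to $\gamma-\beta$. So by (\ref{xi}), $\xi_{M_\beta}$ is the matrix coefficient $g\mapsto\langle v_\gamma^*,g\,v_{\gamma-\beta}\rangle$.

The ring $\Z[N]$ is the polynomial ring in the coordinates $y_\beta$ given by the product $\prod_\beta\exp(y_\beta e_\beta)$, where the $e_\beta$ belong to a Chevalley basis. We have $e_\beta v_{\gamma-\beta}=\pm v_\gamma$. By homogeneity, $\xi_{M_\beta}$ equals $\pm y_\beta$ plus an integer polynomial in coordinates of smaller height. Hence the $\xi_{M_\beta}$ generate $\Z[N]$. \qed

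\end{document}
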